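\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Greedy}{\texttt{Greedy}}

\title{An Inductive Analysis of the Adaptive Greedy Algorithm\\ for Stochastic Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic set cover, each item covers an independent random subset of a ground set $\B$, and this subset is revealed only after the item is paid for. Parthasarathy proved that, when the items are certain to cover $\B$ together, the expected cost of the adaptive greedy algorithm is at most the harmonic number $H(|\B|)$ times the optimum. We prove this theorem by an induction of three displayed lines, which examines only the first item that the algorithm evaluates. The same induction gives the tight bound of Hellerstein, Kletenik and Parthasarathy for stochastic submodular cover. We also recover Parthasarathy's bound for imperfect coverage, and show by a short example that $|\B|$ cannot be replaced by the largest number of elements that one item can cover.
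\end{abstract}

\section{Introduction}
An instance of stochastic set cover consists of a finite ground set $\B$ and a finite set $\A$ of \textit{items}. Item $F$ has a cost $C(F) \geq 0$ and a random \textit{state} $V(F) \subseteq \B$, and the states are mutually independent. The marginals $q_F(e) = \Pr[e \in V(F)]$ are known, but $V(F)$ is seen only by \textit{evaluating} $F$, at cost $C(F)$. An adaptive algorithm evaluates items one at a time, and may base each choice on the states seen so far and on its own random bits. The set $S$ of items that it evaluates must satisfy
\begin{gather}
  \bigcup_{F \in S} V(F) = \bigcup_{F \in \A} V(F) \quad \text{with probability } 1, \label{eqn:feasible}
\end{gather}
and the objective is to minimize $\E[C(S)]$, where $C(S) = \sum_{F \in S} C(F)$. The instance has \textit{perfect coverage} if the right side of (\ref{eqn:feasible}) equals $\B$ with probability $1$. Without this assumption we speak of \textit{imperfect coverage}. We write $H(n) = 1 + \frac12 + \dots + \frac1n$, with $H(0) = 0$.

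We call a random set $O \subseteq \A$ \textit{oblivious} if, for every item $F$,
\begin{gather}
  V(F) \text{ is independent of the pair } \big(\one_{F \in O},\ (V(F'))_{F' \neq F}\big). \label{eqn:oblivious}
\end{gather}
Every adaptive algorithm evaluates an oblivious set (Fact~\ref{fact:oblivious} below), and this is all that we use about the optimal algorithm.\footnote{Property (\ref{eqn:oblivious}) is assumed of the optimal algorithm in \cite[Fact 1]{P18}. The introduction of \cite{P18} describes obliviousness without mentioning the other states, but they cannot be left out. Take $|\B| = 2$, a free item and $m$ unit-cost items whose states are uniformly random singletons, and a backup item with cost $3$ and state $\B$. Let $O$ consist of the free item and the first unit-cost item in the opposite state, or the backup if there is none. Each $\one_{F \in O}$ is independent of $V(F)$. Yet as $m \to \infty$, the expected cost of $O$ tends to $1$ and that of \Greedy{} tends to $2 > H(2)$.}

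\subsection{Related Work}
The ratio $H(|\B|)$ for deterministic greedy set cover is classical~\cite{Chv79,Joh74,Lov75,Ste74}, and Wolsey~\cite{Wol82} extended it to submodular cover. Goemans and Vondr\'ak~\cite{GV06} studied the benefit of adaptivity in the stochastic problem. Liu et al.~\cite{LPRY08} and Golovin and Krause~\cite{GK11} stated the analogous bound for the adaptive greedy algorithm, which we call \Greedy{}, but both proofs were later found to have errors; see \cite{HKP21}. For stochastic submodular cover with integer goal value $Q$, the work of Im, Nagarajan and van der Zwaan~\cite{INZ16} implies an $O(\log Q)$ bound. The bounds of \cite{DHK16,HK18} depend on further parameters, such as the number of possible states of an item. Al-Thani, Cui and Nagarajan~\cite{ACN22} prove the bound $4(1 + \ln Q)$ in a more general model with correlated states, where the leading constant cannot be reduced to $1$~\cite{HN24}.

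We know of two proofs of the exact ratio $H(|\B|)$: the original one of Parthasarathy~\cite{P18}, and its extension to submodular cover by Hellerstein, Kletenik and Parthasarathy~\cite{HKP21}. Both follow an entire run of \Greedy{}. They spread its cost over the elements, or over markers on the utility axis, and they replace the cost of the optimal algorithm by a \textit{revenue} defined from the runs of both algorithms. They then compare the two quantities at each element or marker, according to the iteration in which \Greedy{} covers it. Our proof needs no element prices, revenues, ordering of the elements or auxiliary claims, and it conditions only on the state of the first item.

Several ingredients come from earlier work. The inequality $H(n) - H(n-x) \geq x/n$ is from the deterministic analysis. Obliviousness is used in \cite{P18} and is closely related to the neighbor property of Deshpande, Hellerstein and Kletenik~\cite{DHK16}. Bounding the cost of each other item from below by the greedy unit price times its expected coverage is also a step in \cite{P18}. What we add is the induction, together with inequality (\ref{eqn:charge}), which makes it close.

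\section{Perfect Coverage: The \Greedy{} Algorithm}
\label{sec:greedy}
It is convenient to let states contain elements outside $\B$. Such elements are ignored, so a set $S$ of items \textit{covers} $\B$ if $\B \subseteq \bigcup_{F \in S} V(F)$. For each item $F$, let
\begin{gather*}
  X_F = |V(F) \cap \B|, \qquad \text{so that} \qquad \E[X_F] = \sum_{e \in \B} q_F(e).
\end{gather*}
On the instance $(\A, \B)$, \Greedy{} stops if $\B$ is empty. Otherwise, among the items with $\E[X_F] > 0$, it evaluates one that minimizes the \textit{unit price} $C(F)/\E[X_F]$, with ties broken arbitrarily. It then continues on the \textit{residual system} $(\A \setminus \{F\},\ \B \setminus V(F))$. Perfect coverage ensures that there is an item to choose, and the residual system again has perfect coverage. Let $G$ be the set of items that \Greedy{} evaluates.

\subsection{Analysis}
\begin{fact}
\label{fact:oblivious}
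The set of items evaluated by any adaptive algorithm is oblivious.
\end{fact}
\begin{proof}
The algorithm does not see $V(F)$ before evaluating $F$. So whether it ever evaluates $F$ is determined by the other states and its random bits, and these are jointly independent of $V(F)$.
\end{proof}

\begin{theorem}[Parthasarathy~\cite{P18}]
\label{theo:greedy}
If $O$ is oblivious and covers $\B$ with probability $1$, then
\[
  \E[C(G)] \leq H(|\B|)\, \E[C(O)].
\]
In particular, the approximation ratio of \Greedy{} is at most $H(|\B|)$.
\end{theorem}
\begin{proof}
We use induction on $|\A|$. Let $n = |\B|$. If $n = 0$, as must be the case when $\A$ is empty, both sides are zero. Otherwise, let $F$ be the first item that \Greedy{} evaluates, let $u$ be its unit price, and put
\[
  X = X_F, \qquad K = C(O \setminus \{F\}).
\]

Condition on $V(F)$. The other states keep their joint distribution, the set $O \setminus \{F\}$ still satisfies (\ref{eqn:oblivious}), and it covers the $n - X$ elements of $\B \setminus V(F)$. By induction, the rest of the run of \Greedy{} has conditional expected cost at most $H(n-X)\, \E[K \mid V(F)]$. Averaging over $V(F)$ and using $H(n - X) \leq H(n) - X/n$, we get
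\begin{gather}
  \E[C(G)] \;\leq\; C(F) + \E[H(n-X)\,K] \;\leq\; C(F) + H(n)\,\E[K] - \frac{\E[XK]}{n}. \label{eqn:induct}
\end{gather}

For each $F' \neq F$, the greedy choice gives $C(F') \geq u\, \E[X_{F'}]$, and $X_{F'}$ is independent of $X \one_{F' \in O}$ by (\ref{eqn:oblivious}). Moreover, when $F \notin O$, the other items of $O$ cover all $n$ elements, so $\sum_{F' \neq F} \one_{F' \in O} X_{F'} \geq n \one_{F \notin O}$. Hence
\begin{gather}
\begin{aligned}
  \E[XK] \;=\; \sum_{F' \neq F} C(F')\, \E[X \one_{F' \in O}]
  &\;\geq\; u \sum_{F' \neq F} \E[X \one_{F' \in O} X_{F'}] \\
  &\;\geq\; u n\, \E[X \one_{F \notin O}]
  \;=\; n\, C(F) \Pr[F \notin O].
\end{aligned}
\label{eqn:charge}
\end{gather}
The last step holds because $X$ is independent of $\one_{F \notin O}$, again by (\ref{eqn:oblivious}), and $u\, \E[X] = C(F)$.

Substituting (\ref{eqn:charge}) into (\ref{eqn:induct}) and using $H(n) \geq 1$ gives
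\begin{gather}
  \E[C(G)] \;\leq\; C(F) \Pr[F \in O] + H(n)\, \E[K] \;\leq\; H(n)\, \E[C(O)]. \label{eqn:finish}
\end{gather}
This completes the induction. The approximation ratio follows by Fact~\ref{fact:oblivious}, with $O$ the set evaluated by an optimal algorithm.
\end{proof}

In words, the cost of $F$ is paid in two parts. The fraction $\Pr[F \in O]$ is paid by $O$ itself. The fraction $\Pr[F \notin O]$ is paid by the drop from $H(n)$ to $H(n-X)$ in the factor that multiplies the rest of $O$.

\subsection{Submodular Utilities}
The same proof yields the main theorem of \cite{HKP21}. Nothing else in this paper depends on this subsection.

In stochastic submodular cover, the states are independent and take values in an arbitrary finite set. Each $S \subseteq \A$ has a utility $f(S)$, determined by $S$ and the states of its items. In every realization, $f$ is monotone and submodular, $f(\emptyset) = 0$, and $f(\A)$ equals a fixed goal value $Q$. A set $S$ is a cover if $f(S) = Q$. Let $\eta > 0$ be such that $f(S) < Q$ always implies $f(S) \leq Q - \eta$.

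Now put $X_F = f(\{F\})$. After $F$ is evaluated, the residual system has utility $S \mapsto f(S \cup \{F\}) - X_F$ and goal value $Q - X_F$, and it satisfies the same hypotheses with the same $\eta$. We let \Greedy{} choose any item whose unit price is within a factor $\alpha \geq 1$ of the minimum, until the residual goal value is zero.

\begin{theorem}[Hellerstein, Kletenik and Parthasarathy~\cite{HKP21}]
Let $h(0) = 0$ and $h(x) = 1 + \ln(x/\eta)$ for $x \geq \eta$. If $O$ is oblivious and is a cover with probability $1$, then $\E[C(G)] \leq \alpha\, h(Q)\, \E[C(O)]$. If $f$ is integer valued, the same holds with $h = H$.
\end{theorem}
\begin{proof}
Repeat the induction above with $Q$ in place of $n$, and let $Q > 0$. For either choice of $h$ we have $h(Q) \geq 1$ and $h(Q - X) \leq h(Q) - X/Q$. For the logarithmic choice, the latter is $h(Q) \geq 1$ when $X = Q$, and is $\ln(1 - X/Q) \leq -X/Q$ otherwise. By monotonicity, $O \setminus \{F\}$ covers the residual system, so (\ref{eqn:induct}) becomes
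\[
  \E[C(G)] \leq C(F) + \alpha\, h(Q)\, \E[K] - \frac{\alpha}{Q}\, \E[XK].
\]
The greedy choice gives $C(F') \geq (u/\alpha)\, \E[X_{F'}]$, and submodularity gives $\sum_{F' \in O} X_{F'} \geq f(O) = Q$. So (\ref{eqn:charge}) becomes $\E[XK] \geq (Q/\alpha)\, C(F) \Pr[F \notin O]$. We conclude as in (\ref{eqn:finish}), since $\alpha\, h(Q) \geq 1$.
\end{proof}

\section{Imperfect Coverage}
For completeness, we derive the second theorem of \cite{P18}, using the reduction given there. Given an instance $\mathcal{I}$ with imperfect coverage, let $\Ed = \{(F,e) \in \A \times \B : q_F(e) > 0\}$. The instance $\mathcal{J}$ has the same items and costs, the ground set $\Ed$, and the states
\[
  W(F) = \{(F', e) \in \Ed : F' = F \text{ or } e \in V(F)\}.
\]
Each $W(F)$ is a function of $V(F)$, so these states are independent, and their marginals are known: each is $1$ or some $q_F(e)$. A set $S$ covers the pair $(F,e)$ exactly when $F \in S$ or some item of $S$ has $e$ in its state $V$. In particular, $\mathcal{J}$ has perfect coverage.

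\begin{theorem}[Parthasarathy~\cite{P18}]
The set $G$ evaluated by \Greedy{} on $\mathcal{J}$ satisfies (\ref{eqn:feasible}) in $\mathcal{I}$. Moreover, $\E[C(G)] \leq H(|\Ed|)\, \E[C(O)]$ for every oblivious set $O$ that satisfies (\ref{eqn:feasible}) in $\mathcal{I}$.
\end{theorem}
\begin{proof}
We ignore events of probability zero. If $e \in V(F)$, then $(F,e) \in \Ed$, so $G$ covers $(F,e)$ and hence covers $e$. This proves the first assertion.

The set $O$ remains oblivious in $\mathcal{J}$, so by Theorem~\ref{theo:greedy} it suffices to show that $O$ covers each $(F,e) \in \Ed$. Let $N$ be the event that $F \notin O$ and $e \notin V(F')$ for all $F' \neq F$. If $N$ occurs and $e \in V(F)$, then (\ref{eqn:feasible}) fails. These two events are independent by (\ref{eqn:oblivious}), and $q_F(e) > 0$, so $\Pr[N] = 0$. Thus either $F \in O$, or $e$ lies in the state of some item and therefore, by (\ref{eqn:feasible}), in the state of an item of $O$. In both cases $O$ covers $(F,e)$.
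\end{proof}

\section{An Open Problem}
Parthasarathy~\cite{P18} asked whether $H(|\B|)$ in Theorem~\ref{theo:greedy} can be improved to $H(\kappa)$, where $\kappa$ is the largest possible size of a state. The submodular version of this question appears in \cite{HKP21}. The answer is no, even for $\kappa = 1$.

\begin{claim}
\label{claim:singletons}
For every $n \geq 2$, there is an instance with perfect coverage, $|\B| = n$ and only singleton states, on which the expected cost of \Greedy{} is at least $(H(n) - 1)/(2 + \ln H(n))$ times the optimum.
\end{claim}
\begin{proof}
Let $\B = \{1, \dots, n\}$ and $L = \lceil \ln H(n) \rceil$. For each $i \in \B$, there is an item $D_i$ with state $\{i\}$ and cost $1/(i+1)$. There are also $nL$ items of cost $1/n$ whose states are uniformly random singletons. When the uncovered set is $\{1, \dots, i\}$, the random items have unit price $1/i$, so $D_i$ is the unique greedy choice. Thus \Greedy{} evaluates $D_n, \dots, D_1$ and pays $H(n+1) - 1$, which lies between $H(n) - 1$ and $H(n)$.

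Another algorithm evaluates all the random items, at cost $L$, and then $D_i$ for each $i$ that is still uncovered. Each $D_i$ is needed with probability $(1 - 1/n)^{nL} \leq \exp(-L) \leq 1/H(n)$. The expected cost of this algorithm is therefore at most $L + 1 \leq 2 + \ln H(n)$.
\end{proof}

By Theorem~\ref{theo:greedy} and Claim~\ref{claim:singletons}, the worst-case ratio of \Greedy{} with singleton states is $O(\log n)$ and $\Omega(\log n / \log\log n)$. What is its true order of growth?

\end{document}
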